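\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\hm}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Rectifiability, dilations and harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31A15, 31B05, 31B15, 28A75}
\keywords{Harmonic measure, rectifiability, cone points, Green function}

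\begin{abstract}
Akman, Bortz, Hofmann and Martell showed that if a closed $n$-rectifiable set $E\subset\ree$ has locally finite $H^n$ measure and satisfies a weak lower Ahlfors--David condition, then every Borel subset of $E$ of positive $H^n$ measure has positive harmonic measure in some component of $\ree\setminus E$. We give a short proof of this theorem which does not use Dahlberg's theorem or any other part of the boundary theory of Lipschitz domains. In its place we compare the Green function of a star-shaped domain with one of its dilates, using the maximum principle and the mean value property. We also obtain, in a few lines, the accompanying covering of $E$ by boundaries of Lipschitz domains, and the interior and local forms of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about harmonic measure $\hm$ is whether it charges every boundary set of positive surface measure $\sigma$. For planar domains bounded by a rectifiable Jordan curve, the answer is given by the theorem of F. and M. Riesz. McMillan's theorem extends it to the cone points of any simply connected planar domain (see \cite{GM} for both). In higher dimensions, it was proved in \cite{Da} that $\hm\in A_\infty(\sigma)$ in Lipschitz domains. Approximation by Lipschitz subdomains carried this conclusion to chord-arc domains in \cite{DJ}, and gave $\sigma\ll\hm$ in NTA domains with locally finite surface measure in \cite{Ba}. In \cite{ABHM}, Akman, Bortz, Hofmann and Martell found that the direction $\sigma\ll\hm$ needs no connectivity. It is enough that the boundary be rectifiable, have locally finite measure, and satisfy a weak lower Ahlfors--David regularity (``WLADR'') condition. A second approach, through approximate tangent planes, was given in \cite{Mo}. Absolute continuity in both directions on the set of cone points was obtained in \cite{AAM} for domains with large complement.

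The proofs in \cite{ABHM} and \cite{Mo} have three stages. One shows that almost every boundary point is a cone point, assembles the cones into countably many Lipschitz domains, and applies Dahlberg's theorem \cite{Da} to these. All of the analysis lies in the last stage, as is common in this subject (see the survey \cite{To}). The usual proof of Dahlberg's theorem \cite{JK}, \cite{PT} applies an integral identity on smooth approximating domains, localizes it by boundary comparison estimates, and deduces the $A_\infty$ property from a reverse H\"older inequality.

In this note we prove the main theorem of \cite{ABHM} (Theorem \ref{T1} below) without any of that theory. The analysis is reduced to one inequality, Lemma \ref{L2}. If a bounded domain is star-shaped with respect to $B(0,1)$, then its harmonic measure with pole at $0$ satisfies
\[
\int \hm(B(y,r))\,d\hm(y)\le 2^{n+1}r^n .
\]
The reason is that dilating the domain by the factor $1+2r$ increases the Green function by a harmonic function which is at most $2r$ at the pole, and at least $2^{-n}r^{1-n}\hm(B(y,r))$ at each boundary point $y$. No derivative is taken at the boundary, so no smoothing is needed. We apply the inequality to a single domain, placed at a density point, so we need no boundary Harnack principle, doubling property or theory of weights. The covering by Lipschitz domains is not needed either. We nevertheless recover it (Theorem \ref{T2}), by taking the union of all open convex subsets of a bounded part of $\ree\setminus E$ that contain a given ball.

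Several ingredients come from earlier work. Lemma \ref{L1} rests on the same observation as \cite[Lemma 4.1]{ABHM} and \cite[Section 3]{Mo}: under a lower mass bound, a single point off the tangent plane brings too much measure with it. The choice of an interior cone in the proof of Theorem \ref{T3} follows \cite{ABHM}, where star-shaped domains also appear. The envelope of cones in Lemma \ref{L3} is the classical sawtooth construction, used in this setting in \cite{Mo}. Lemma \ref{L2} is a form of Dahlberg's $L^2$ bound for the Poisson kernel. Its proof is a finite-difference counterpart of the device, from \cite{Da} and \cite{JK}, of integrating a derivative of the Green function against harmonic measure. Finally, the use of an $L^2$ bound to show that a set of nearly full measure is charged is familiar from the theory of $A_\infty$ weights \cite{CF}. The theorems below are not new. Our contribution is the proof of Lemma \ref{L2}, the direct route from it to Theorem \ref{T1}, and the shorter covering argument.

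\section{Main Results}

The three statements in this section are Theorems 2.1, 2.3 and 2.5 of \cite{ABHM}, with the same hypotheses and conclusions. The first is the main one. Throughout, $n\ge1$, and the terminology is explained in Section \ref{s:prelim}.

\begin{theorem}\label{T1}
Suppose that $E\subset\ree$ is closed and $n$-rectifiable, has locally finite $H^n$ measure, and satisfies the WLADR condition. Then for each Borel set $F\subset E$ with $H^n(F)>0$ there is $X\in\ree\setminus E$ such that $\hm^X_{\ree\setminus E}(F)>0$.
\end{theorem}

The second is the structure theorem.

\begin{theorem}\label{T2}
Suppose that $E\subset\ree$ is closed, has locally finite $H^n$ measure, and satisfies the WLADR condition. Then $E$ is $n$-rectifiable if and only if $H^n$-almost all of $E$ is covered by the boundaries of countably many bounded Lipschitz domains contained in $\ree\setminus E$.
\end{theorem}

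The third gives both conclusions inside a prescribed domain.

\begin{theorem}\label{T3}
Suppose that $\om\subset\ree$ is open and connected, that $\pom$ has locally finite $H^n$ measure and satisfies the WLADR condition, and that $H^n(\pom\setminus\partial_+\om)=0$. Then $\pom$ is $n$-rectifiable if and only if $H^n$-almost all of $\pom$ is covered by the boundaries of countably many bounded Lipschitz domains contained in $\om$. In that case $H^n|_{\pom}\ll\hm_\om^X$ for every $X\in\om$.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

Balls are open, $H^n$ is Hausdorff measure, and $|A|$ is the Lebesgue measure of a set $A$. Coordinates are written $(\xi,t)\in\rn\times\mathbb{R}$. For an open set $\om$ and $X\in\om$, we denote by $\hm^X_\om$ the harmonic measure, with pole $X$, of the component of $\om$ containing $X$.

\begin{definition}[\bf Rectifiability]
A subset of $\ree$ is \emph{$n$-rectifiable} if, apart from an $H^n$-null set, it lies in a countable union of Lipschitz images of $\rn$.
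\end{definition}

\begin{definition}[\bf WLADR]
For a closed set $E$, let $E_*$ consist of those $x\in E$ for which there are $c,\rho>0$, depending on $x$, such that
\begin{equation}\label{eq:wladr}
H^n(E\cap B(y,r))\ge c\,r^n\qquad\text{for all } y\in E\cap B(x,\rho),\ 0<r<\rho .
\end{equation}
The \emph{WLADR condition} is the requirement $H^n(E\setminus E_*)=0$.
\end{definition}

\begin{definition}[\bf Interior Measure Theoretic Boundary]
We write $\partial_+\om$ for the set of $x\in\pom$ at which $\limsup_{r\to0}|\om\cap B(x,r)|/|B(x,r)|>0$.
\end{definition}

\begin{definition}[\bf Cone Points]
A \emph{truncated cone} of slope $L>0$ and height $h>0$ is the image of $\{(\xi,t):L|\xi|<t<h\}$ under a rigid motion. A point $x\in\pom$ is a \emph{cone point} of $\om$ if it is the vertex of a truncated cone contained in $\om$.
\end{definition}

\begin{definition}[\bf Star-shaped Domains]
A nonempty open set $D$ is \emph{star-shaped with respect to a ball} $B$ if it contains every segment joining a point of $D$ to a point of $B$. Equivalently, $D$ is a union of convex sets each of which contains $B$.
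\end{definition}

From geometric measure theory we use two textbook facts. First, an $n$-rectifiable set is covered, up to an $H^n$-null set, by countably many embedded $C^1$ hypersurfaces \cite[3.2.29]{Fe}. Second, if a Borel set $A$ has locally finite $H^n$ measure, then \cite[Theorem 6.2(2)]{Mat}
\begin{equation}\label{eq:density}
H^n(A\cap B(x,r))=o(r^n)\quad\text{as } r\to0,\qquad\text{for $H^n$-a.e. } x\notin A .
\end{equation}

From potential theory (see \cite{AG} or \cite{PT}) we also use two. The first is the maximum principle, in the form
\begin{equation}\label{eq:max}
\hm_\om^X(F)\ge\hm_D^X(F\cap\partial D)\qquad\text{for } X\in D\subset\om \text{ and Borel } F\subset\pom .
\end{equation}
The second is the representation of the Green function. We normalize the fundamental solution, in every dimension, by
\[
\Phi(X):=\int_{|X|}^1 s^{-n}\,ds .
\]
Let $D\ni0$ be a bounded domain which is regular for the Dirichlet problem, and let $\hm=\hm_D^0$. Let $u\in C(\overline D)$ be the harmonic extension of $\Phi|_{\partial D}$. The Green function $G$, equal to $\Phi-u$ in $D$ and to $0$ elsewhere, is nonnegative and continuous on $\ree\setminus\{0\}$, and there
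\[
G(X)=\Phi(X)-\int\Phi(X-z)\,d\hm(z).
\]
The average of $\Phi(\cdot-z)$ over the sphere $\partial B(y,\rho)$ is $\int_{\max(\rho,|y-z|)}^1s^{-n}\,ds$. Hence, averaging the last formula and subtracting $G(y)=0$, we obtain Jensen's formula
\begin{equation}\label{eq:jensen}
\avg_{\partial B(y,\rho)}G=\int_0^\rho\frac{\hm(B(y,s))}{s^n}\,ds,
\qquad y\in\partial D,\ 0<\rho<|y| .
\end{equation}
This applies to every bounded domain that is star-shaped with respect to a ball $B$ centered at $0$. Indeed, at each $y\in\partial D$ such a domain has the exterior cone $\{y+s(y-Z):s>0,\ Z\in B\}$, and so it is regular.

\section{Proofs of the Main Theorems}

Theorem \ref{T1} follows from three lemmas. The first produces cones, the second is the estimate for harmonic measure, and the third applies that estimate at cone points.

\begin{lemma}[\bf Tangent Planes]\label{L1}
Let $E\subset\ree$ be closed with locally finite $H^n$ measure, and let $F\subset E$ be $n$-rectifiable. For $H^n$-a.e.\ $x\in F\cap E_*$ there is a hyperplane $P\ni x$ such that
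\begin{equation}\label{eq:tangent}
\dist(y,P)=o(|y-x|)\qquad\text{as } y\to x,\ y\in E .
\end{equation}
In particular, the two truncated cones with vertex $x$, axis normal to $P$, and any given slope are disjoint from $E$ once their height is small enough.
\end{lemma}

\begin{proof}
We may assume that $F$ lies in a $C^1$ hypersurface $\Gamma$. By \eqref{eq:density}, the set $E\setminus\Gamma$ has density zero at $H^n$-a.e.\ $x\in F\cap E_*$. Fix such an $x$, and let $P$ be the tangent plane of $\Gamma$ at $x$. For $y\in E$ near $x$, put $d=\dist(y,\Gamma)\le|y-x|$. The ball $B(y,d)$ misses $\Gamma$, so \eqref{eq:wladr} gives
\[
c\,d^{\,n}\le H^n\big((E\setminus\Gamma)\cap B(x,2|y-x|)\big)=o(|y-x|^n).
\]
Thus $y$ is within $o(|y-x|)$ of a point of $\Gamma$, and that point is within $o(|y-x|)$ of $P$. The last assertion follows because $\dist(y,P)/|y-x|$ is bounded below on the cones by a positive number depending only on the slope.
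\end{proof}

\begin{lemma}[\bf Dilation Estimate]\label{L2}
Let $D\subset\ree$ be bounded and star-shaped with respect to $B(X_0,1)$, and let $\hm=\hm_D^{X_0}$. Then
\[
\int\hm(B(y,r))\,d\hm(y)\le2^{n+1}r^n,\qquad 0<r<1/2 .
\]
\end{lemma}

\begin{proof}
Take $X_0=0$, and let $G$ and $u$ be as in Section \ref{s:prelim}. Since $\Phi\le0$ outside $B(0,1)$, we have $u\le0$. Put $\lambda=1+2r$, and let $G_\lambda(X)=\lambda^{1-n}G(X/\lambda)$ be the Green function of $\lambda D$. By star-shapedness, $D+B(0,2r)\subset\lambda D$, and so $B(y,2r)\subset\lambda D$ for every $y\in\overline D$.

Since $\lambda^{1-n}\Phi(X/\lambda)=\Phi(X)+\int_1^\lambda s^{-n}\,ds$, the poles cancel in $w:=G_\lambda-G$, and
\[
w(X)=\int_1^\lambda s^{-n}\,ds+u(X)-\lambda^{1-n}u(X/\lambda),\qquad X\in\overline D .
\]
Thus $w$ is harmonic in $D$ and continuous on $\overline D$, and
\begin{equation}\label{eq:w0}
\int w\,d\hm=w(0)\le\lambda-1+(1-\lambda^{1-n})\,u(0)\le 2r .
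\end{equation}
On $\partial D$ we have $w=G_\lambda\ge0$. Hence $G\le G_\lambda$ in $D$, and the same holds trivially outside $D$. For $y\in\partial D$, the function $G_\lambda$ is harmonic in $B(y,2r)$ and continuous on its closure, because $2r<1\le|y|$. By \eqref{eq:jensen} and the mean value property,
\[
\frac{r}{(2r)^n}\,\hm(B(y,r))\le\avg_{\partial B(y,2r)}G\le\avg_{\partial B(y,2r)}G_\lambda=G_\lambda(y)=w(y).
\]
Now integrate with respect to $\hm$ and use \eqref{eq:w0}.
\end{proof}

\begin{lemma}[\bf Harmonic Measure at Cone Points]\label{L3}
Let $\om\subset\ree$ be open and let $F\subset\pom$ be Borel. If the cone points of $\om$ in $F$ form a set of positive $H^n$ measure, then $\hm^X_\om(F)>0$ for some $X\in\om$.
\end{lemma}

\begin{proof}
\emph{Step 1: a subdomain whose base lies mostly in $F$.}
There is a countable family of truncated cones $V$ with vertex $0$ such that every truncated cone with vertex $0$ contains one of them. Each set $\{x\in\pom:x+V\subset\om\}$ is closed, since $V$ is open. Passing to a Borel subset of $F$ of positive measure and changing coordinates, we may therefore assume that
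\[
F+\{L|\xi|<t<h\}\subset\om\qquad\text{and}\qquad F\subset\{|t|<h/2\}.
\]
The function $\psi(\xi):=\inf\{s+L|\xi-\zeta|:(\zeta,s)\in F\}$ is $L$-Lipschitz, and $\{\psi(\xi)<t<h/2\}\subset\om$. Points of $F$ satisfy $\psi(\xi)\le t<h/2$ and are not in $\om$. So $F$ is the graph of $\psi$ over a Borel set $A\subset\rn$, and $|A|>0$.

Let $Q=(-\pi/2,\pi/2)^n$, $M=L\diam Q$ and $T=2M+2$. Let $\varepsilon>0$ be a small number, to be chosen depending only on $n$ and $L$. Move the origin to a point of $F$ lying over a density point of $A$, and dilate by a large factor. This does not change $L$, and it arranges that $\psi(0)=0$,
\[
|Q\setminus A|<\varepsilon,\qquad\text{and}\qquad D:=\{\xi\in Q,\ \psi(\xi)<t<T\}\subset\om .
\]
The domain $D$ is the union over $\zeta\in Q$ of the convex sets $\{\xi\in Q,\ \psi(\zeta)+L|\xi-\zeta|<t<T\}$. Each of them contains $Q\times(2M,T)$, because $|\psi|\le M$ on $Q$. Hence $D$ is star-shaped with respect to $B(X_0,1)$, where $X_0=(0,T-1)$. Write $\hm=\hm_D^{X_0}$, and let $S$ be the base of $D$, that is, the graph of $\psi$ over $Q$.

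\smallskip
\emph{Step 2: $\hm(S)$ is bounded below.}
The function $v(\xi,t)=\sinh(\sqrt n\,(T-t))\prod_{i=1}^n\cos\xi_i$ is harmonic and vanishes on $\partial D\setminus S$. Therefore
\[
\sinh\sqrt n=v(X_0)=\int_S v\,d\hm\le\sinh(\sqrt n\,(T+M))\,\hm(S),
\]
and $\hm(S)\ge c_0$ for some $c_0=c_0(n,L)>0$.

\smallskip
\emph{Step 3: $\hm(S\setminus F)$ is small.}
Let $K\subset S\setminus F$ be compact. Its projection to $\rn$ is a compact subset of $Q\setminus A$. So, for small $\delta$, the number $N$ of half-open grid cubes of side $\delta$ that meet the projection satisfies $N\delta^n<\varepsilon$. The parts $K_1,\dots,K_N$ of $K$ lying over these cubes are disjoint and have diameter less than $r:=2(1+L)\sqrt n\,\delta$. By the Cauchy--Schwarz inequality and Lemma \ref{L2},
\[
\hm(K)^2\le N\sum_{i=1}^N\hm(K_i)^2\le N\int\hm(B(y,r))\,d\hm(y)\le2^{n+1}Nr^n\le C_0\,\varepsilon,
\]
where $C_0=C_0(n,L)$. By inner regularity, $\hm(S\setminus F)\le(C_0\varepsilon)^{1/2}$.

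Choosing $\varepsilon<c_0^2/C_0$, we get $\hm(S\cap F)>0$, and then $\hm_\om^{X_0}(F)>0$ by \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\om=\ree\setminus E$. Since $E$ has empty interior, $\pom=E$. By Lemma \ref{L1} and the WLADR condition, $H^n$-almost every point of $E$ is a cone point of $\om$. Apply Lemma \ref{L3}.
\end{proof}

For the two remaining theorems we use, as in \cite{ABHM}, the elementary fact that a bounded domain which is star-shaped with respect to a ball is a Lipschitz domain \cite[Section 1.1.8]{Maz}.

\begin{lemma}[\bf Covering of Cone Points]\label{L4}
The cone points of an open set $\om$ are covered by the boundaries of countably many bounded Lipschitz domains contained in $\om$.
\end{lemma}

\begin{proof}
Let $k\in\mathbb N$, and let $B\subset\om\cap B(0,k)$ be a ball with rational center and radius. Define $D_{B,k}$ to be the union of all open convex sets $W$ with $B\subset W\subset\om\cap B(0,k)$. It is bounded and star-shaped with respect to $B$, hence Lipschitz. If $x\in\pom$ is the vertex of a truncated cone $W\subset\om$, choose $B$ and $k$ with $B\subset W\subset B(0,k)$. Then $W\subset D_{B,k}\subset\om$, so $x\in\partial D_{B,k}$.
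\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Boundaries of Lipschitz domains are $n$-rectifiable, which gives one implication. The other follows from Lemmas \ref{L1} and \ref{L4} with $\om=\ree\setminus E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As before, the covering implies rectifiability. Conversely, suppose that $\pom$ is $n$-rectifiable. Then $H^n$-a.e.\ $x\in\pom$ lies in $\partial_+\om$ and satisfies \eqref{eq:tangent} with $E=\pom$. We claim that each such $x$ is a cone point of $\om$.

Take $x=0$ and $P=\{t=0\}$, and let $\tau>0$ be the upper Lebesgue density of $\om$ at $0$. Choose $L$ so small that $\{|t|\le L|\xi|\}$ fills a fraction less than $\tau/2$ of every ball centered at $0$. Then, for every $h>0$, at least one of the two cones $\{L|\xi|<\pm t<h\}$ meets $\om$. For small $h$ that cone misses $\pom$, and being connected it lies in $\om$. This proves the claim.

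Lemma \ref{L4} now gives the covering. If $F\subset\pom$ is Borel and $H^n(F)>0$, then by Lemma \ref{L3} the nonnegative harmonic function $X\mapsto\hm_\om^X(F)$ is positive somewhere in $\om$. It is therefore positive everywhere in $\om$.
\end{proof}

\begin{remark}
Lemmas \ref{L2} and \ref{L3} serve only to replace Dahlberg's theorem. If that theorem is taken as known, as it is in \cite{ABHM} and \cite{Mo}, then Lemmas \ref{L1} and \ref{L4} together with \eqref{eq:max} already form a complete proof of Theorem \ref{T1}.
\end{remark}

\appendix

\section{The Local Theorem}

Lemma \ref{L1} asks only that a part of the boundary be rectifiable. We therefore also obtain \cite[Theorem A.1]{ABHM}.

\begin{theorem}
Let $\om\subset\ree$ be open and connected, with $H^n|_{\pom}$ locally finite. Let $F\subset\pom$ be $H^n$-measurable and $n$-rectifiable, and suppose that $H^n$-almost all of $F$ lies in $(\pom)_*\cap\partial_+\om$. Then $H^n|_F\ll\hm_\om^X|_F$ for every $X\in\om$.
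\end{theorem}

\begin{proof}
By Lemma \ref{L1} and the claim in the proof of Theorem \ref{T3}, $H^n$-almost every point of $F$ is a cone point of $\om$. Any measurable subset of $F$ of positive $H^n$ measure contains a Borel set of positive $H^n$ measure. By Lemma \ref{L3}, this Borel set has positive harmonic measure for one pole, and hence for all.
\end{proof}

\end{document}
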